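\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Radial scattering for the biharmonic NLS]
{A short proof of radial scattering for the focusing intercritical biharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Q.~Guo's theorem that radial $H^2$ solutions of the focusing intercritical biharmonic Schr\"odinger equation scatter below the ground state. A virial estimate bounds the growth of the time integral of the potential energy, and one average in time turns this bound into scattering. The proof covers all dimensions $N\ge1$ and all $s_c\in(0,2)$, and uses no concentration compactness.
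\end{abstract}

\maketitle

\section{Introduction}

Biharmonic Schr\"odinger equations go back to Karpman \cite{Ka} and Karpman--Shagalov \cite{KS}, who added fourth-order dispersion to the usual model of a self-focusing beam. The decay of the linear flow was determined in \cite{BKS}, and the Cauchy theory in $H^2$ was developed in \cite{Pa}. For focusing powers between the mass-critical and the energy-critical ones, scattering of radial solutions below the ground state is a theorem of Guo \cite{Guo}, and the blow-up counterpart is due to Boulenger and Lenzmann \cite{BL}. This note gives a short proof of the scattering theorem.

The problem is
\begin{equation}\label{nls}
\left\{\begin{aligned}
iu_t+\Delta^2u-|u|^{p-1}u&=0,\qquad (x,t)\in\R^N\times\R,\\
u(0)&=u_0\in H^2(\R^N).
\end{aligned}\right.
\end{equation}
Its flow preserves the mass and the energy,
\[
M(u)=\int|u|^2dx,\qquad E(u)=\frac12\int|\Delta u|^2dx-\frac1{p+1}\int|u|^{p+1}dx,
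\]
and its scaling-critical Sobolev index is $s_c=\frac N2-\frac4{p-1}$. We assume throughout that $0<s_c<2$, that is, $p>1+\frac8N$, and also $p<1+\frac8{N-4}$ if $N\ge5$. Let $Q\in H^2$ be a ground state: a solution of
\begin{equation}\label{Q}
\Delta^2Q+(2-s_c)Q-|Q|^{p-1}Q=0
\end{equation}
that optimizes the Gagliardo--Nirenberg inequality \eqref{gn} below (see \cite{BL} for existence).

\begin{theorem}\label{main}
Let $N\ge1$, $0<s_c<2$ and $\sigma=\frac{2-s_c}{s_c}$. Assume that $u_0\in H^2(\R^N)$ is radial (even, if $N=1$) and that
\begin{equation}\label{below}
M(u_0)^\sigma E(u_0)<M(Q)^\sigma E(Q),\qquad
\|u_0\|_2^\sigma\|\Delta u_0\|_2<\|Q\|_2^\sigma\|\Delta Q\|_2 .
\end{equation}
Then the solution $u$ of \eqref{nls} is global, and there are $\phi_\pm\in H^2$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}\phi_\pm\|_{H^2}=0 .
\]
\end{theorem}

The argument in \cite{Guo} follows the concentration compactness method of Kenig and Merle \cite{KM}. The closest work to ours is the second proof, by Dinh \cite{Di}, which adapts the method of Dodson and Murphy \cite{DM1} (see also \cite{Tao,ADM}). Dinh proves the virial estimate
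\begin{equation}\label{growth}
\int_0^T\!\!\int|u|^{p+1}dx\,dt\lesssim T^{1/3},\qquad T\ge1,
\end{equation}
and then verifies a small-data criterion by cutting the Duhamel integral into a recent and a distant part, each with its own argument. Both proofs use the radial Sobolev inequality and need $N\ge2$. The case $N=1$ was completed only recently by Komada \cite{Ko}, building on work with Masaki \cite{KoMa}; it combines two concentration compactness arguments, one for even and one for general solutions. For $N\ge2$ and $s_c\ge\frac12$, the symmetry assumption has been removed in \cite{IKN}, also by concentration compactness.

We keep \eqref{growth} as the intermediate step. For $N\ge2$ we derive it by the method of \cite{DM1,Di}. The rest is simplified in three ways.
\begin{enumerate}
\item The Duhamel integral is not cut in time. Very low and very high frequencies are negligible in $L^{p+1}$, and the other frequencies decay with twice the usual exponent. With this gain, scattering follows from \eqref{growth} by H\"older's inequality and one average in time. The step is the same in all dimensions and uses no symmetry.
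\item Convergence in $H^2$ is deduced from an $L^2$ estimate for $u(t+h)-u(t)$. So, beyond local existence, we need only one non-endpoint Strichartz pair and no estimate on derivatives of the nonlinearity. Trading space regularity for time regularity is an idea from the Cauchy theory of Kato \cite{Kato} and Pecher \cite{Pe}.
\item For $N=1$ we prove \eqref{growth} directly, so that no profile decomposition, perturbation theory or critical element is needed there either. We use an interaction virial averaged over spatial windows, in the manner of \cite{Do,DM2}. That the biharmonic interaction virial loses only a constant factor was found by Pausader and Shao \cite{PS}, and that symmetry can pay for this factor by Komada \cite{Ko}. Both papers apply the virial to critical elements.
\end{enumerate}
No result of \cite{Guo} is used. Besides textbook inequalities, we quote only local well-posedness, the decay of the linear kernel and the existence of $Q$.

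Section 2 contains the linear estimates and a small-data criterion. Section 3 treats the variational structure and global existence. We prove \eqref{growth} in Section 4 and Theorem \ref{main} in Section 5. A reader interested only in $N\ge2$ can skip Section 4.2.

\textbf{Notations:} We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $r'$ for the conjugate exponent, and $\langle v,w\rangle=\int v\bar w$. The Fourier transform $\hat v$ is unitary, and $\psi(D)$ is the multiplier with symbol $\psi$. Constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $N$, $p$, the solution and fixed cutoff functions, but not on times or on the parameters $R,h,s$ below. We fix
\[
r=p+1,\qquad b=\frac{N(p-1)}4,\qquad \gamma=\frac br,\qquad q=\frac2\gamma,\qquad k=\frac{p-1}{1-\gamma},
\]
and set $F(v)=|v|^{p-1}v$ and $P(v)=\|v\|_r^r$. The condition $0<s_c<2$ says exactly that $2<b<r$. Consequently
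\[
0<\gamma<1,\qquad 2<q<r<k,\qquad \sigma=\frac{r-b}{b-2},\qquad H^2\subset\dot H^{2\gamma}\subset L^r .
\]

\section{Local theory and linear estimates}

We take the local theory from \cite[Proposition 4.1]{Pa} and \cite[Section 3]{Di}.

\begin{proposition}\label{lwp}
For each $u_0\in H^2$, problem \eqref{nls} has a unique maximal solution $u\in C(I,H^2)\cap L^q_{\rm loc}(I,W^{2,r})$. It conserves $M$ and $E$, and $I=\R$ if $\sup_I\|u(t)\|_{H^2}<\infty$.
\end{proposition}

By uniqueness, radial data give radial solutions. For $t,T\in I$ we have Duhamel's formula
\begin{equation}\label{duh}
u(t)=e^{i(t-T)\Delta^2}u(T)-i\int_T^te^{i(t-\tau)\Delta^2}F(u(\tau))\,d\tau .
\end{equation}

The kernel of $e^{it\Delta^2}$ is bounded by $C|t|^{-N/4}$ \cite{BKS}. If $\psi\in C_c^\infty(\R^N\setminus\{0\})$, the kernel of $\psi(D)e^{it\Delta^2}$ is bounded by $C_\psi(1+|t|)^{-N/2}$. This is stationary phase \cite[Chapter VIII]{St}, since the Hessian of $|\xi|^4$ is nondegenerate for $\xi\ne0$. Interpolation with the $L^2$ bounds gives
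\begin{align}
\|e^{it\Delta^2}v\|_r&\lesssim|t|^{-\gamma}\|v\|_{r'},\label{disp}\\
\|\psi(D)e^{it\Delta^2}v\|_r&\le C_\psi(1+|t|)^{-2\gamma}\|v\|_{r'}.\label{disp2}
\end{align}
By the Hardy--Littlewood--Sobolev inequality on $\R$,
\begin{equation}\label{hls}
\big\||t|^{-\gamma}*g\big\|_{L^q}\lesssim\|g\|_{L^{q'}},\qquad
\big\||t|^{-\gamma}*g\big\|_{L^k}\lesssim\|g\|_{L^{k/p}} .
\end{equation}
The first of these bounds, \eqref{disp} and the $TT^*$ argument give the Strichartz estimates
\begin{equation}\label{str}
\|e^{it\Delta^2}v\|_{L^q(\R,L^r)}\lesssim\|v\|_2,\qquad
\Big\|\int_Ie^{-i\tau\Delta^2}G(\tau)\,d\tau\Big\|_2\lesssim\|G\|_{L^{q'}(I,L^{r'})},
\end{equation}
uniformly in the interval $I$.

\begin{proposition}\label{small}
For each $A>0$ there is $\delta>0$ with the following property. Let $u$ solve \eqref{nls} on $[0,\infty)$ with $\|u(t)\|_{H^2}\le A$, and suppose that for some $T\ge0$
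\begin{equation}\label{crit}
\sup_{t\ge T}\|e^{i(t-T)\Delta^2}u(T)\|_r\le\delta .
\end{equation}
Then $\phi(t)=e^{-it\Delta^2}u(t)$ converges in $H^2$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a space-time bound.} Put $f(t)=\|u(t)\|_r$, so that $f$ is bounded and $\|F(u)\|_{r'}=f^p$. We use \eqref{duh}, \eqref{disp} and \eqref{hls}, and estimate the free term by interpolating between \eqref{crit} and \eqref{str}. For $T'>T$ this gives
\[
\|f\|_{L^k(T,T')}\le CA^{q/k}\delta^{1-q/k}+C\|f\|_{L^k(T,T')}^p,
\]
with $C=C(N,p)$. If $\delta$ is small, continuity in $T'$ shows that $f\in L^k(T,\infty)$. After increasing $T$, we may assume that $\|f\|_{L^k(T,\infty)}$ is as small as we wish.

\emph{Step 2: convergence in $L^2$.} Let $v=u$, or $v=u(\cdot+h)-u$ with $h>0$, and put $G=iv_t+\Delta^2v$. We have $|F(z_1)-F(z_2)|\lesssim(|z_1|+|z_2|)^{p-1}|z_1-z_2|$ and $\frac1{q'}=\frac{p-1}k+\frac1q$. So H\"older's inequality, Duhamel's formula and \eqref{disp}, \eqref{hls}, \eqref{str} give, on $I=(T,T')$,
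\[
\|G\|_{L^{q'}(I,L^{r'})}\lesssim\|f\|_{L^k(T,\infty)}^{p-1}\|v\|_{L^q(I,L^r)}
\lesssim\|f\|_{L^k(T,\infty)}^{p-1}\big(\|v(T)\|_2+\|G\|_{L^{q'}(I,L^{r'})}\big).
\]
Absorbing the last term and letting $T'\to\infty$, we get $\|G\|_{L^{q'}((T,\infty),L^{r'})}\lesssim\|v(T)\|_2$. Now apply the second estimate in \eqref{str}. The choice $v=u$ shows that $\phi(t)$ has a limit $\phi_+$ in $L^2$. The other choice shows that
\begin{equation}\label{diff}
\|u(t+h)-u(t)\|_2\lesssim\|u(T+h)-u(T)\|_2,\qquad t\ge T,\ h>0 .
\end{equation}

\emph{Step 3: convergence in $H^2$.} Let $D_h=e^{ih\Delta^2}-1$. By Plancherel's theorem,
\begin{equation}\label{besov}
\int_0^\infty\|D_hv\|_2^2\,\frac{dh}{h^2}=\pi\|\Delta v\|_2^2\in[0,\infty],\qquad v\in L^2 .
\end{equation}
Since $f$ is bounded, \eqref{duh} and \eqref{str} give $\|u(t+h)-u(t)-D_hu(t)\|_2\lesssim h^{1/q'}$. Using this on both sides of \eqref{diff}, we find
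\[
\|D_h\phi(t)\|_2=\|D_hu(t)\|_2\lesssim\|D_hu(T)\|_2+\min(h^{1/q'},1),\qquad t\ge T .
\]
The same bound holds for $\phi_+$. Its right side lies in $L^2(h^{-2}dh)$, because $u(T)\in H^2$ and $q'<2$. Hence \eqref{besov} and dominated convergence give $\|\Delta(\phi(t)-\phi_+)\|_2\to0$.
\end{proof}

\section{Variational structure and global existence}

From now on, $u$ is a nonzero solution with data as in Theorem \ref{main}. The ground state gives equality in the sharp Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
P(v)\le C_{GN}\|v\|_2^{r-b}\|\Delta v\|_2^b,\qquad v\in H^2 .
\end{equation}
It therefore satisfies the Euler--Lagrange equation
\[
\frac b{\|\Delta Q\|_2^2}\Delta^2Q+\frac{r-b}{\|Q\|_2^2}Q=\frac r{P(Q)}F(Q).
\]
As $Q$ and $\Delta^2Q$ are linearly independent, comparison with \eqref{Q} yields $\|\Delta Q\|_2^2=\gamma P(Q)$. It follows that
\begin{equation}\label{y}
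\gamma C_{GN}\|v\|_2^{r-b}\|\Delta v\|_2^{b-2}=y(v)^{b-2},\qquad\text{where}\quad
y(v)=\frac{\|v\|_2^\sigma\|\Delta v\|_2}{\|Q\|_2^\sigma\|\Delta Q\|_2}.
\end{equation}

In the next lemma, coercivity is controlled by the mass and the potential energy alone, as in \cite{DR}. It therefore survives cutoffs and modulations without error terms.

\begin{lemma}\label{coer}
The solution $u$ is global and bounded in $H^2$. There is $\theta\in(0,1)$ such that, for every $t$ and every $v\in H^2$ with $|v|\le|u(t)|$,
\begin{equation}\label{co}
\gamma P(v)\le\theta\Big(\frac{M(v)}{M(u)}\Big)^{\frac1\gamma-1}\|\Delta v\|_2^2\le\theta\|\Delta v\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gn} and \eqref{y}, every $v\in H^2$ satisfies
\[
M(v)^\sigma E(v)\ge\|Q\|_2^{2\sigma}\|\Delta Q\|_2^2\Big(\frac{y(v)^2}2-\frac{y(v)^b}b\Big),
\]
with equality for $v=Q$, where $y=1$. The function $y^2/2-y^b/b$ increases on $[0,1]$. So \eqref{below}, the conservation laws and continuity in $t$ give $y(u(t))^{b-2}\le\theta$ for some $\theta<1$. Thus $u$ is bounded in $H^2$, and it is global by Proposition \ref{lwp}.

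Raising \eqref{gn} to the power $2/b$, we can write it as
\[
\gamma P(v)\le\Theta(v)\|\Delta v\|_2^2,\qquad \Theta(v)=\gamma C_{GN}^{2/b}M(v)^{\frac1\gamma-1}P(v)^{1-\frac2b}.
\]
By \eqref{gn} and \eqref{y}, $\Theta(u(t))\le y(u(t))^{b-2}\le\theta$. If $|v|\le|u(t)|$, then $P(v)\le P(u(t))$ and $M(v)\le M(u)$, and \eqref{co} follows.
\end{proof}

\section{A virial estimate}

\begin{proposition}\label{mor}
For each $R\ge1$ there is $J\in C^1(\R)$ such that
\begin{equation}\label{J}
|J(t)|\le CR,\qquad J'(t)\ge cP(u(t))-CR^{-2}.
\end{equation}
Consequently \eqref{growth} holds.
\end{proposition}

The last assertion follows by integrating \eqref{J} over $[0,T]$ with $R=T^{1/3}$. To construct $J$ we need two standard identities. Subscripts $j,l,m$ denote partial derivatives and are summed.

The first is the virial identity (compare \cite{BL}). Let $a(x)$ be real and smooth, with all derivatives of order at least one bounded, and let $V_a(t)=\im\int u\,\nabla a\cdot\nabla\bar u\,dx$. Then
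\begin{equation}\label{vir}
V_a'=\re\int\Big(4a_{jl}u_{jm}\bar u_{lm}-\frac{4\gamma}N(\Delta a)|u|^r
-2(\Delta a_{jl})u_j\bar u_l+(\Delta^2a)\,u\Delta\bar u\Big)dx .
\end{equation}
Indeed, $\Gamma=2\nabla a\cdot\nabla+\Delta a$ is skew-symmetric and $V_a=\frac12\im\langle u,\Gamma u\rangle$. Hence
\[
V_a'=\re\langle\Delta^2u-F(u),\Gamma u\rangle
=\re\langle\Delta u,[\Delta,\Gamma]u\rangle-\Big(1-\frac2r\Big)\int(\Delta a)|u|^rdx .
\]
Here $1-\frac2r=\frac{4\gamma}N$ and $[\Delta,\Gamma]u=4\partial_l(a_{jl}u_j)+(\Delta^2a)u$, while
\[
\re\langle\Delta u,\partial_l(a_{jl}u_j)\rangle=\re\langle u_{lm},\partial_m(a_{jl}u_j)\rangle
=\re\int\Big(a_{jl}u_{jm}\bar u_{lm}-\frac12(\Delta a_{jl})u_j\bar u_l\Big)dx .
\]
To justify the computation, mollify the equation in $x$, integrate in $t$ and pass to the limit. The quadratic terms in \eqref{vir} are continuous on $H^2$, and the nonlinear pairing converges because $u\in L^q_{\rm loc}(\R,W^{1,r})$ and $F(u)\in C(\R,L^{r'})$.

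The second identity moves a cutoff inside the derivatives. For real $\chi\in C_c^\infty(\R^N)$ and $s\in\R^N$, write $\chi_s(x)=\chi(x/R-s)$. Then
\begin{equation}\label{loc}
\|\Delta(\chi_su)\|_2^2=\|\nabla^2(\chi_su)\|_2^2=\|\chi_s\nabla^2u\|_2^2+O\big(R^{-2}\|u\|_{H^2(\supp\chi_s)}^2\big).
\end{equation}
To see this, expand the square. The terms with exactly one derivative on the cutoff add up to $\int\nabla(\chi_s^2)\cdot\nabla|\nabla u|^2=-\int\Delta(\chi_s^2)|\nabla u|^2$. So every error term carries at least two such derivatives.

\subsection{Proof of Proposition \ref{mor} for $N\ge2$}
Let $\chi\ge0$ be radial and nonincreasing, with $\chi=1$ on the unit ball. Let $a$ be the radial function with $a=|x|^2/2$ near $0$ and $\partial_{|x|}^2a=\chi_0^2$. Then $|\nabla a|\lesssim R$ and $|\nabla^4a|\lesssim R^{-2}$. The eigenvalues of $\nabla^2a$ are $\chi_0^2$ and $|x|^{-1}\partial_{|x|}a$, and both lie in $[\chi_0^2,1]$. Take $J=V_a$. Then $|J|\lesssim R$, and \eqref{vir}, \eqref{loc} and \eqref{co} give
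\[
J'\ge4\|\Delta(\chi_0u)\|_2^2-4\gamma P(u)-CR^{-2}\ge\frac{4\gamma}\theta P(\chi_0u)-4\gamma P(u)-CR^{-2}.
\]
By the radial Sobolev inequality $|u(x)|\lesssim|x|^{-(N-1)/2}\|u\|_{H^1}$ of \cite{Str},
\[
P(u)-P(\chi_0u)\le\int_{|x|>R}|u|^rdx\lesssim R^{-(N-1)(p-1)/2}\le R^{-b}\le R^{-2}.
\]
This proves \eqref{J} with $c=4\gamma(\theta^{-1}-1)$.\qed

\subsection{Proof of Proposition \ref{mor} for $N=1$}
Even functions have no uniform decay at infinity. We use instead that an interval on one side of the origin carries at most half of the mass.

\emph{Step 1: windows.} Fix $\varepsilon>0$ with $c_0=\theta^{-1}-e^{3\varepsilon}>0$. Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $0<\int\chi^2\le e^\varepsilon\int\chi^r$. Suppressing $t$, define for $s\in\R$ and $n=0,1,3,4$
\[
v_s=\chi_su,\qquad \mu_n(s)=\int\xi^n|\hat v_s(\xi)|^2d\xi,\qquad
\rho(s)=P(v_s),\qquad\tilde\rho(s)=\int\chi_s^2|u|^rdx .
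\]
Then $\int|\mu_n|\,ds\lesssim1$ and $\int\rho\,ds=P(u)\int\chi^r$. Let $w(s)=e^{-\varepsilon|s|}$ and $W(s)=\int_0^sw$. A shift of length at most one changes $w$ by a factor at most $e^\varepsilon$. By Fubini's theorem, with convolutions taken in $s$, we deduce
\begin{equation}\label{conv}
\begin{gathered}
w*\tilde\rho(s)\le e^\varepsilon\Big(\int\chi^2\Big)\int w(s-x/R)|u|^rdx\le e^{3\varepsilon}\,w*\rho(s),\\
w*\mu_0(s)\gtrsim\int w(s-x/R)|u|^2dx\gtrsim\mu_0(s).
\end{gathered}
\end{equation}
Put $\lambda(s)=\mu_0(s)/M(u)\le1$. Since $u$ is even, $\lambda(s)\le\frac12$ for $|s|\ge1$. Since $\gamma<\frac14$ when $N=1$, inequality \eqref{co} applied to $e^{-i\eta x}v_s$ gives
\begin{equation}\label{mod}
\gamma\rho(s)\le\theta\lambda(s)^3\int(\xi-\eta)^4|\hat v_s(\xi)|^2d\xi\qquad\text{for all }\eta\in\R .
\end{equation}

\emph{Step 2: local conservation laws.} We claim that
\begin{equation}\label{laws}
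\tfrac R4\,\partial_t\mu_0=\partial_s(\mu_3+e_0),\qquad
\tfrac R4\,\partial_t\mu_1=\partial_s(\mu_4-\gamma\tilde\rho+e_1),
\end{equation}
where $|e_0|+|e_1|\lesssim R^{-2}\|u\|^2_{H^2(\supp\chi_s)}$, and hence $\int(|e_0|+|e_1|)\,ds\lesssim R^{-2}$.

Note that $R\,\partial_x\chi_s=-\partial_s\chi_s$. If $a_x=\chi_s^2$, then $\mu_1=-V_a$, so the second law follows from \eqref{vir} and \eqref{loc}. The first follows from the identities
\begin{align*}
\partial_t\mu_0&=-2\im\int(\chi_s^2\bar u)''u''
=-4\int(\chi_s^2)'\im(\bar u'u'')+2\int(\chi_s^2)'''\im(\bar uu'),\\
\mu_3&=\im\int\bar v_s'v_s''
=\int\chi_s^2\im(\bar u'u'')+\int\big((\chi_s')^2-2\chi_s\chi_s''\big)\im(\bar uu').
\end{align*}
In these two lines primes denote $\partial_x$, and we integrated by parts using $\im(\bar uu'')=(\im\bar uu')'$.

\emph{Step 3: two virials.} Define
\[
J_1=-\frac R4\int W\mu_1\,ds,\qquad J_2=-\frac R4\int(W*\mu_0)\,\mu_1\,ds .
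\]
Both are $O(R)$, because $W$ is bounded. By \eqref{laws}, \eqref{conv} and \eqref{mod} with $\eta=0$,
\begin{equation}\label{J1}
J_1'=\int w\,(\mu_4-\gamma\tilde\rho)\,ds+O(R^{-2})\ge\gamma c_0\int w\rho\,ds-CR^{-2}.
\end{equation}
Likewise, \eqref{laws} gives $J_2'=K-\gamma\int\mu_0\,(w*\tilde\rho)\,ds+O(R^{-2})$, where
\begin{align*}
K&=\int\big((w*\mu_0)\mu_4-(w*\mu_3)\mu_1\big)ds\\
&=\int_{\R^4}w(s-s')\,(\xi^4-\xi\eta^3)\,|\hat v_s(\xi)|^2|\hat v_{s'}(\eta)|^2\,d\xi\,d\eta\,ds\,ds' .
\end{align*}
By the symmetry $(s,\xi)\leftrightarrow(s',\eta)$, we may replace $\xi^4-\xi\eta^3$ by
\[
\tfrac12(\xi-\eta)(\xi^3-\eta^3)=\tfrac18(\xi-\eta)^4+\tfrac38(\xi^2-\eta^2)^2\ge\tfrac18(\xi-\eta)^4 .
\]
Now \eqref{mod} and \eqref{conv} yield
\[
J_2'\ge\gamma\int(w*\mu_0)\,\rho\,\Big[\frac1{\theta(2\lambda)^3}-e^{3\varepsilon}\Big]ds-CR^{-2},
\]
with the integrand taken to be zero where $v_s=0$. For $|s|\ge1$ we have $2\lambda\le1$, so the bracket is at least $c_0/(2\lambda)$. Since $w*\mu_0\gtrsim\lambda$ by \eqref{conv}, the integrand is at least $c\rho$ there. For $|s|<1$ it is at least $-C\rho$. Therefore
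\[
J_2'\ge c\int_{|s|\ge1}\rho\,ds-C\int_{|s|<1}\rho\,ds-CR^{-2}.
\]
In view of \eqref{J1}, $J=J_2+\Lambda J_1$ satisfies \eqref{J} for a large constant $\Lambda$ independent of $R$.\qed

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{coer}, $u$ is global and $A=\sup_t\|u(t)\|_{H^2}$ is finite. Since $\bar u(-t)$ satisfies the same hypotheses, it is enough to treat $t\to+\infty$. Let $\delta$ be given by Proposition \ref{small}. We look for a time $T$ at which \eqref{crit} holds.

Put $f(t)=\|u(t)\|_r$. By \eqref{growth} and H\"older's inequality,
\begin{equation}\label{alpha}
\int_0^Lf^p\,dt\lesssim L^\alpha\quad(L\ge1),\qquad \alpha=\frac{1+p/3}r<1 .
\end{equation}
Since $b>2$ and $p-1\le4b$, we have $\alpha r=\frac43+\frac{p-1}3<\frac{2b}3+\frac{4b}3=2\gamma r$. So we can fix $\nu$ with
\[
\alpha<\nu<\min(1,2\gamma).
\]

For $t\ge T\ge0$, Duhamel's formula gives
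\[
e^{i(t-T)\Delta^2}u(T)-e^{it\Delta^2}u_0=-i\int_0^Te^{i(t-\tau)\Delta^2}F(u(\tau))\,d\tau .
\]
The left side has $H^2$ norm at most $2A$. Choose $\psi\in C_c^\infty(\R^N\setminus\{0\})$ with $0\le\psi\le1$ and $\psi=1$ for $\kappa\le|\xi|\le1/\kappa$. The embedding $\dot H^{2\gamma}\subset L^r$ shows that
\[
\|(1-\psi(D))v\|_r\lesssim(\kappa^{2\gamma}+\kappa^{2-2\gamma})\|v\|_{H^2}.
\]
Fix $\kappa$ so small that $\|(1-\psi(D))v\|_r\le\delta/2$ whenever $\|v\|_{H^2}\le2A$. For the remaining frequencies use \eqref{disp2} and $(1+t-\tau)^{-2\gamma}\le(T-\tau)^{-\nu}$. We obtain
\[
\sup_{t\ge T}\|e^{i(t-T)\Delta^2}u(T)\|_r\le\sup_{t\ge T}\|e^{it\Delta^2}u_0\|_r+\frac\delta2+C_\psi B(T),
\]
where
\[
B(T)=\int_0^T(T-\tau)^{-\nu}f(\tau)^p\,d\tau .
\]
The term containing $u_0$ tends to zero as $T\to\infty$, by \eqref{disp} and the density of Schwartz functions in $H^2\subset L^r$. By Fubini's theorem and \eqref{alpha},
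\[
\frac1L\int_L^{2L}B(T)\,dT\le\frac1L\int_0^{2L}t^{-\nu}dt\int_0^{2L}f^p\,dt\lesssim L^{\alpha-\nu}\longrightarrow0
\qquad\text{as }L\to\infty .
\]
Hence $\liminf_{T\to\infty}B(T)=0$, and \eqref{crit} holds for some $T$. Proposition \ref{small} completes the proof.
\end{proof}

\end{document}
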